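\documentclass[10pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\newcommand{\CC}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Hall--Littlewood polynomials and affine characters]
{Hall--Littlewood polynomials and affine characters:
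a short proof of the Bartlett--Warnaar formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartlett and Warnaar expressed characters of vacuum modules of
$\CC_n^{(1)}$ and $\A_{2n}^{(2)}$ as sums of modified Hall--Littlewood
polynomials. We derive their formulas directly from the definition of these
polynomials and the Weyl--Kac formula. The translations in the affine Weyl
group act on a certain infinite alphabet by inverting finitely many of its
letters. On this alphabet the bounded Littlewood identities of Macdonald and
Stembridge, which we prove by telescoping, agree with the Weyl--Kac formula
term by term. No hypergeometric identity and no singular limit is needed.
The method also gives the two-parameter identities of Bartlett and Warnaar.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gfrak$ be an affine Kac--Moody algebra with Weyl group $W$ and Weyl
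vector $\rho$, and let $V(\La)$ be the irreducible module with dominant
integral highest weight $\La$. Its character is determined by the Weyl--Kac
formula \cite[Theorem 10.4]{Kac90}
\begin{equation}\label{Eq_WK}
\ch V(\La)=\frac{\sum_{w\in W}\sgn(w)\eup^{w(\La+\rho)-\rho}}
{\prod_{\alpha>0}(1-\eup^{-\alpha})^{\mult(\alpha)}}.
\end{equation}
For several families of modules Bartlett and Warnaar \cite{BW15} replaced
this alternating sum by a sum free of cancellation, and their formulas led to
the Rogers--Ramanujan identities of \cite{GOW16}. Our aim is to give a short
and elementary proof of their main theorem.

To state it, let $P_{\la}$ be the Hall--Littlewood polynomial indexed by the
partition $\la$, and for a finite alphabet $a$ let
\begin{equation}\label{Eq_Pp}
P'_{\la}(a;q)=P_{\la}(a,aq,aq^2,\dots;q)
\end{equation}
be its modified version. Equivalently \cite[Chapter III]{Macdonald95},
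$P'_{\la}=\sum_{\mu}K_{\mu\la}(q)s_{\mu}/\prod_{i\geq 1}(q)_{m_i(\la)}$, where
$K_{\mu\la}$ is a Kostka--Foulkes polynomial, $s_{\mu}$ a Schur function and
$m_i(\la)$ the number of parts equal to $i$. We use the notation
$(u)_{\infty}=(u;q)_{\infty}=\prod_{j\geq 0}(1-uq^j)$ and
$(u)_r=(u)_{\infty}/(uq^r)_{\infty}$ for $r\in\Z$. Several arguments or a sign
$\pm$ inside such a symbol indicate a product, and $x^{\pm}$ is the alphabet
$(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$.

For $n\geq 1$, set
\[
d=2\quad\text{if }\gfrak=\CC_n^{(1)},\qquad
d=1\quad\text{if }\gfrak=\A_{2n}^{(2)}.
\]
The simple roots $\alpha_i$ and fundamental weights $\La_i$ are labelled as in
\cite{Kac90,BW15}, so that the null root is
$\delta=(2/d)\alpha_0+2\alpha_1+\dots+2\alpha_{n-1}+\alpha_n$.
We write $d\la=(d\la_1,d\la_2,\dots)$.

\begin{theorem}\label{Thm_main}
Let $\gfrak$ be $\CC_n^{(1)}$ or $\A_{2n}^{(2)}$, let $\La=k\La_0$ with $k$ a
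nonnegative integer, and put
\[
q=\eup^{-\delta},\qquad x_i=\eup^{-\alpha_i-\dots-\alpha_{n-1}-\alpha_n/2}.
\]
Then
\begin{equation}\label{Eq_main}
\eup^{-\La}\ch V(\La)=
\sum_{\substack{\la\\ \la_1\leq k}}q^{d\abs{\la}/2}P'_{d\la}(x^{\pm};q).
\end{equation}
\end{theorem}

The two formulas of \cite[Theorem 1.1]{BW15} are the cases $(d,k)=(2,m)$ and
$(d,k)=(1,2m)$. The case of odd $k$ for $\A_{2n}^{(2)}$ is due to Rains and
Warnaar \cite[Theorem 1.2]{RW21}.

We know of two earlier proofs. That of \cite{BW15} uses vertex operators, two
multiple summations of Milne and the $\CC_n$ Bailey lemma to transform the
Hall--Littlewood sum into a basic hypergeometric series of rank $2n$.
Rains and Warnaar \cite{RW21} reach such a series more directly, by evaluating
bounded Littlewood identities on a union of geometric progressions. They
obtain these identities from Macdonald--Koornwinder theory, although the two
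needed for Theorem~\ref{Thm_main} go back to Macdonald \cite{Macdonald95} and
Stembridge \cite{Stembridge90}. In both proofs the rank is then halved by a
singular limit, \cite[Proposition 5.1]{BW15}, whose proof fills the appendix
of that paper; see \cite[Section 7]{BW15}. The resulting series is finally
compared with an explicit expansion of \eqref{Eq_WK}.

From Rains and Warnaar we take the idea of specialising a bounded Littlewood
identity, as well as the alphabet
\begin{equation}\label{Eq_X}
X(x)=\big\{x_iq^{j-1/2},\;x_i^{-1}q^{j-1/2}:~1\leq i\leq n,~j\geq 1\big\}.
\end{equation}
What we add is the observation that \emph{replacing $x_i$ by $x_iq$ inverts
the letter $x_iq^{1/2}$ and leaves the rest of the set $X(x)$ as it was}.
A bounded Littlewood identity is a sum over inversions of letters, and the
Weyl--Kac formula is a sum over translations $x_i\mapsto x_iq^{r_i}$. The
observation identifies the two sums without our having to compute their
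terms. The hypergeometric series, the singular limit and the expansion of
\eqref{Eq_WK} all become unnecessary. We also give a short proof of the
Littlewood identities, so that nothing is assumed beyond \eqref{Eq_WK}, the
root data of $\gfrak$ and the definition of $P_{\la}$ as a symmetric function.

The paper is laid out as follows. In Section~\ref{Sec_KM} we write
\eqref{Eq_WK} as a sum over translations, and in Section~\ref{Sec_HL} we prove
the Littlewood identities. Section~\ref{Sec_proof} matches the two and
completes the proof of Theorem~\ref{Thm_main}. Section~\ref{Sec_two}, which
is not needed for that proof, extends the argument to the two-parameter
identities behind the other character formulas of \cite{BW15}.

\section{Affine Kac--Moody algebras}\label{Sec_KM}

\subsection{Roots and translations}

The following facts may be found in \cite[\S\S6.3, 6.5, 7.4, 8.3]{Kac90}.
Put $\epsilon_i=\alpha_i+\dots+\alpha_{n-1}+\alpha_n/2$, so that
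$x_i=\eup^{-\epsilon_i}$. For both algebras $\alpha_1,\dots,\alpha_n$ generate
a finite root system of type $\CC_n$, with positive roots $\bar{\Delta}_+$ and
Weyl group $\overline{W}$. This group acts on the $\epsilon_i$ by signed
permutations and fixes $\delta$ and $\La_0$. The positive roots of $\gfrak$
outside $\bar{\Delta}_+$ are
\[
\ell\delta,\qquad d\big((\ell-\tfrac12)\delta\pm\epsilon_i\big),\qquad
2\ell\delta\pm 2\epsilon_i,\qquad \ell\delta\pm\epsilon_i\pm\epsilon_j
\quad(i<j),
\]
where $\ell\geq 1$. Here $\ell\delta$ has multiplicity $n$ and the others have
multiplicity one. Their contribution to the denominator of \eqref{Eq_WK} is the
$\overline{W}$-invariant product
\begin{equation}\label{Eq_D}
D(x)=(q)_{\infty}^n\prod_{i=1}^n
(q^{d/2}x_i^{\pm d};q^d)_{\infty}(q^2x_i^{\pm 2};q^2)_{\infty}
\prod_{1\leq i<j\leq n}(qx_i^{\pm}x_j^{\pm})_{\infty}.
\end{equation}
Each element of $W$ is uniquely of the form $t_ru$, with $u\in\overline{W}$ and
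$r\in\Z^n$, where the translation $t_r$ fixes $\delta$ and
\begin{equation}\label{Eq_tr}
t_r(\epsilon_i)=\epsilon_i+r_i\delta,\qquad
t_r(\La_0)=\La_0-d\sum_{i=1}^n\big(r_i\epsilon_i+\tfrac12r_i^2\delta\big).
\end{equation}
Thus $t_r$ sends $x$ to $xq^r=(x_1q^{r_1},\dots,x_nq^{r_n})$.

\subsection{The Weyl--Kac formula as a sum over translations}

After removal of the factor $\eup^{\La}$, the character, numerator and
denominator in \eqref{Eq_WK} each have finitely many terms of any given degree
in $q$. We may therefore work in the field $\F=\Rat(x)((q^{1/2}))$. All
infinite sums, products and limits are taken $q$-adically.

The next lemma is the standard fixed-point form of the character formula
\cite{AB68}, \cite[Proposition 3.2]{DK18}, summed over $\overline{W}$.

\begin{lemma}\label{Lem_WK}
For $\La=k\La_0$,
\begin{equation}\label{Eq_WK2}
\eup^{-\La}\ch V(\La)=\sum_{r\in\Z^n}\frac{1}{D(xq^r)}
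\prod_{i=1}^n\big(x_i^{r_i}q^{r_i^2/2}\big)^{dk}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_w=\prod_{\alpha>0}(1-\eup^{-w\alpha})^{\mult(\alpha)}$. The image
under $w$ of the set of positive roots arises from that set by negating
$\ell(w)$ real roots, whose sum is $\rho-w\rho$. Hence
$\Pi_w=\sgn(w)\eup^{\rho-w\rho}\Pi_1$, and \eqref{Eq_WK} reads
\[
\eup^{-\La}\ch V(\La)=\sum_{w\in W}\frac{\eup^{w\La-\La}}{\Pi_w}
=\sum_{r\in\Z^n}\frac{\eup^{t_r\La-\La}}{D(xq^r)}\;
t_r\bigg(\sum_{u\in\overline{W}}\prod_{\alpha\in\bar{\Delta}_+}
\frac{1}{1-\eup^{-u\alpha}}\bigg).
\]
The rational function of $x$ in parentheses equals $1$ by Weyl's denominator
formula. Now use \eqref{Eq_tr}.
\end{proof}

\section{Hall--Littlewood polynomials}\label{Sec_HL}

\subsection{Preliminaries}

Let $Y=\{y_1,\dots,y_M\}$ be a set of indeterminates. For a partition $\la$
with at most $M$ parts and stabiliser $\Symm_M^{\la}$ in the symmetric group
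\cite[III, (2.2)]{Macdonald95},
\begin{equation}\label{Eq_P}
P_{\la}(Y;q)=\sum_{w\in\Symm_M/\Symm_M^{\la}}
w\bigg(y^{\la}\prod_{\la_i>\la_j}\frac{y_i-qy_j}{y_i-y_j}\bigg),
\end{equation}
while $P_{\la}(Y;q)=0$ for longer $\la$. As $M$ varies this defines a
symmetric function over $\Z[q]$, homogeneous of degree $\abs{\la}$.

For disjoint $S,T\subseteq Y$ put
\[
\pi(S)=\prod_{y\in S}y,\qquad
\omega(S,T)=\prod_{u\in S,\,v\in T}\frac{u-qv}{u-v}.
\]
We multiply functions $f,g$ from the subsets of $Y$ to $\Rat(q,Y)$ by the rule
\[
(f*g)(T)=\sum_{S\subseteq T}\omega(S,T\setminus S)f(S)g(T\setminus S),
\]
a shuffle product of the kind used by Feigin and Odesskii \cite{FO97}. It is
associative, because any bracketing gives
\begin{equation}\label{Eq_multi}
(f_p*\dots*f_0)(T)=\sum_{T=T_p\sqcup\dots\sqcup T_0}\;
\prod_if_i(T_i)\prod_{i>j}\omega(T_i,T_j).
\end{equation}
We thus have a finite-dimensional algebra, whose unit $I$ is the indicator
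function of the empty set. The map $\tau$ given by $(\tau f)(S)=\pi(S)f(S)$ is
an automorphism.

The cosets in \eqref{Eq_P} correspond to the decompositions
$Y=T_0\sqcup T_1\sqcup\cdots$ with $\abs{T_i}=m_i(\la)$ for $i\geq 1$, where
$T_i$ holds the letters with exponent $i$. So if $E$ is the constant function
$1$, then \eqref{Eq_multi} gives
\begin{equation}\label{Eq_Eprod}
\sum_{\la_1\leq k}P_{d\la}(Y;q)=
\big(\tau^{dk}E*\dots*\tau^{d}E*E\big)(Y).
\end{equation}

\subsection{The bounded Littlewood identities}

For $d\in\{1,2\}$ and $k\in\Z$ define
\begin{equation}\label{Eq_R}
\Phi(Y)=\prod_i\frac{1}{1-y_i^d}\prod_{i<j}\frac{1-qy_iy_j}{1-y_iy_j},
\qquad
R_k(Y)=\sum_{S\subseteq Y}\pi(S)^{dk}\,\Phi(Y^S),
\end{equation}
where $Y^S$ is the alphabet $Y$ with the letters of $S$ inverted. Each term of
$R_k$ is a product of \emph{pair factors} $(1-quv)/(1-uv)$, for $u,v\in Y^S$,
and of one \emph{letter factor} for each $y\in Y$, namely
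\begin{equation}\label{Eq_letter}
\frac{1}{1-y^d}\quad\text{if }y\notin S,\qquad
-\frac{y^{d(k+1)}}{1-y^d}\quad\text{if }y\in S.
\end{equation}

\begin{proposition}[Macdonald, Stembridge]\label{Prop_L}
For $k\geq 0$,
\begin{equation}\label{Eq_L}
\sum_{\la_1\leq k}P_{d\la}(Y;q)=R_k(Y).
\end{equation}
\end{proposition}

For $d=1$ this is \cite[III.5, Example 5]{Macdonald95} and for $d=2$ it is
\cite[Theorem 1.2]{Stembridge90}. Both were deduced from the corresponding
unbounded sums by partial fractions; another way of passing from unbounded to
bounded sums is given in \cite[Section 2]{FH26}. We will instead use only the
values of $R_k$ at $k=0$ and $k=-1$.

\begin{lemma}\label{Lem_R}
We have $R_0=E$ and $R_{-1}=I$.
\end{lemma}

\begin{proof}
Since $R_k(\varnothing)=1$, we may assume $Y$ is nonempty and regard $R_k(Y)$
as a rational function of $y=y_1$. Away from $0$ and $\infty$ it has at most
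simple poles, located at $y=y_j^{\pm 1}$ ($j>1$) and $y^d=1$. Moreover $R_k(Y)$
is symmetric in $Y$, and pairing the subsets that differ only in $y$ shows that
\begin{equation}\label{Eq_inv}
R_k(y^{-1},y_2,\dots,y_M)=y^{-dk}R_k(Y).
\end{equation}
The function $(y-y_j)R_k$ is antisymmetric in $y,y_j$, so there is no pole at
$y=y_j$, and by \eqref{Eq_inv} there is none at $y=y_j^{-1}$. The function
$g(y)=(1-y^d)R_k$ satisfies $g(1/y)=-y^{-d(k+1)}g(y)$. If $y^d=1$ then $y=1/y$,
so that $g(y)=0$, and there is no pole there either.

The pair factors are regular at $y=0$ and $y=\infty$, and for $k\in\{0,-1\}$ so
are the letter factors \eqref{Eq_letter}. For these two values $R_k(Y)$ is
therefore independent of $y$. Letting $y\to\infty$ gives $R_{-1}(Y)=0$, and
letting $y\to 0$ gives $R_0(Y)=R_0(Y\setminus\{y\})=\dots=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_L}]
Let $\bar{\Phi}(S)$ be the value of $\Phi$ at the inverses of the letters of
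$S$. Since $(1-qv/u)/(1-v/u)=(u-qv)/(u-v)$, we have
$\Phi(Y^S)=\omega(S,Y\setminus S)\bar{\Phi}(S)\Phi(Y\setminus S)$, that is,
\[
R_k=\tau^{dk}\bar{\Phi}*\Phi.
\]
By the lemma $\tau^{-d}\bar{\Phi}$ is a left inverse of $\Phi$, and hence, the
algebra being finite-dimensional, also a right inverse. The lemma thus says
that
\begin{equation}\label{Eq_two}
E=\bar{\Phi}*\Phi\qquad\text{and}\qquad\tau^d\Phi*\bar{\Phi}=I.
\end{equation}
Consequently the product in \eqref{Eq_Eprod} telescopes:
\[
(\tau^{dk}\bar{\Phi}*\tau^{dk}\Phi)*\dots*
(\tau^d\bar{\Phi}*\tau^d\Phi)*(\bar{\Phi}*\Phi)
=\tau^{dk}\bar{\Phi}*\Phi=R_k.\qedhere
\]
\end{proof}

\section{The Littlewood identities and character formulas}\label{Sec_proof}

Write $[a]=\{aq^{1/2},aq^{3/2},\dots\}$, so that the alphabet $X=X(x)$ of
\eqref{Eq_X} is the union of the progressions $[x_i]$ and $[x_i^{-1}]$. For
$r\in\Z^n$ let $S_r\subset X$ consist, for each $i$, of the first $r_i$ letters
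of $[x_i]$ if $r_i\geq 0$, and of the first $-r_i$ letters of $[x_i^{-1}]$ if
$r_i<0$. Inverting these letters removes them from the head of one progression
and attaches them to the head of the opposite one. Hence
\begin{equation}\label{Eq_key}
X^{S_r}=X(xq^r)\qquad\text{and}\qquad
\pi(S_r)=\prod_{i=1}^nx_i^{r_i}q^{r_i^2/2}.
\end{equation}

\begin{lemma}\label{Lem_Phi}
For $r\in\Z^n$ we have $\Phi\big(X(xq^r)\big)=1/D(xq^r)$.
\end{lemma}

\begin{proof}
The pair factors between two progressions $[a]$ and $[a']$, and those within a
single progression $[a]$, telescope to
\[
\prod_{j,\ell\geq 1}\frac{1-aa'q^{j+\ell}}{1-aa'q^{j+\ell-1}}
=\frac{1}{(qaa')_{\infty}},\qquad
\prod_{1\leq j<\ell}\frac{1-a^2q^{j+\ell}}{1-a^2q^{j+\ell-1}}
=\frac{1}{(q^2a^2;q^2)_{\infty}}.
\]
The remaining factors from $[a]$ give $1/(q^{d/2}a^d;q^d)_{\infty}$. Let $a,a'$
run over the $(x_iq^{r_i})^{\pm 1}$ and compare with \eqref{Eq_D}. The $n$
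pairs with $aa'=1$ account for $(q)_{\infty}^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Let $X_N$ consist of the first $N$ letters of each progression in $X$. These
letters are distinct and of positive degree in $q$, so no denominator in
\eqref{Eq_R} vanishes when we put $Y=X_N$ in \eqref{Eq_L}.

The term indexed by $S$ is zero as soon as two letters of $X_N^S$ have product
$q^{-1}$. This happens if $qy\in S$ for some $y\in X_N\setminus S$, and also if
$S$ contains both $x_iq^{1/2}$ and $x_i^{-1}q^{1/2}$. For a nonzero term, $S$
must therefore meet every progression in an initial segment, and meet at most
one of $[x_i]$ and $[x_i^{-1}]$. In other words, $S=S_r$ for some $r$, and
\begin{equation}\label{Eq_finite}
\sum_{\la_1\leq k}P_{d\la}(X_N;q)
=\sum_{r\in\{-N,\dots,N\}^n}\pi(S_r)^{dk}\,\Phi\big(X_N^{S_r}\big).
\end{equation}

For any monomial $u\neq 1$ in $\F$, the expansion of $(1-qu)/(1-u)$ has no
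negative powers of $q$. By \eqref{Eq_letter}, the summand on the right is thus
$O(q^{\|r\|^2/2})$ for all $N$. The summand on the left is
$O(q^{\abs{\la}/2})$ for all $N$. We may therefore let $N\to\infty$ termwise,
and by \eqref{Eq_Pp} and homogeneity we get
\[
\sum_{\la_1\leq k}q^{d\abs{\la}/2}P'_{d\la}(x^{\pm};q)
=\sum_{r\in\Z^n}\pi(S_r)^{dk}\,\Phi\big(X^{S_r}\big).
\]
By \eqref{Eq_key} and Lemma~\ref{Lem_Phi}, the right-hand side is that of
\eqref{Eq_WK2}.
\end{proof}

The restriction to initial segments is a familiar feature of principal
specialisation, used in \cite{Stembridge90,RW21}. That opposite progressions
exclude one another is the counterpart of the vanishing found in the proof of
\cite[Lemma A.1]{BW15}. There it comes from a double zero competing with a
pole, whereas the terms of \eqref{Eq_R} have no pole to begin with.

\section{The two-parameter identities}\label{Sec_two}

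In \cite{BW15} the character formulas are obtained by specialising a pair of
identities with two free parameters. We show that these also follow from the
above argument. They are stated in terms of hypergeometric series, so this
time the terms have to be written out.

Throughout this section $d=2$. We adjoin indeterminates $b,c$ to the
coefficient fields and set $w=-q^{1/2}/b$ and $z=-q^{1/2}/c$. Let
$H_j(w,z)=\sum_{i=0}^j\qbin{j}{i}w^iz^{j-i}$, where
$\qbin{j}{i}=(q)_j/((q)_i(q)_{j-i})$, and for $m\geq 1$ put
\[
h^{(m)}_{\la}=\prod_{i=1}^mH_{m_{2i-1}(\la)}(w,z)
\prod_{i=1}^{m-1}H_{m_{2i}(\la)}(wz,1).
\]
Put also $h^{(0)}_0=(wz)_{\infty}$. For a finite alphabet $a$ define
\[
F_m(a)=\prod_i\frac{(qa_i^2)_{\infty}}{(qa_i/b,qa_i/c)_{\infty}}
\prod_{i<j}(qa_ia_j)_{\infty}
\sum_{\la_1\leq 2m}q^{\abs{\la}/2}h^{(m)}_{\la}P'_{\la}(a;q).
\]
Finally, let $\Delta_{\D}(x)=\prod_{i<j}(x_i-x_j)(x_ix_j-1)$, and let
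$\Delta_{\B}(x)$ and $\Delta_{\CC}(x)$ be its products with $\prod_i(1-x_i)$
and $\prod_i(1-x_i^2)$ respectively.

\begin{theorem}[{\cite[Theorem 5.2]{BW15}}]\label{Thm_two}
For $m\geq 0$, as formal power series in $q^{1/2}$,
\begin{subequations}
\begin{multline}\label{Eq_even}
F_m(x_1^{\pm},\dots,x_n^{\pm})=
\sum_{r\in\Z^n}\frac{\Delta_{\CC}(xq^r)}{\Delta_{\CC}(x)}\\
\times\prod_{i=1}^n\frac{(bx_i,cx_i)_{r_i}}{(qx_i/b,qx_i/c)_{r_i}}
\Big(\frac{q^{1-n}}{bc}\Big)^{r_i}\big(x_iq^{r_i/2}\big)^{(2m+2n)r_i}
\end{multline}
and, with $x_n=1$,
\begin{multline}\label{Eq_odd}
F_m(x_1^{\pm},\dots,x_{n-1}^{\pm},1)=
\sum_{r\in\Z^n}\frac{\Delta_{\B}(-xq^r)}{\Delta_{\B}(-x)}\\
\times\prod_{i=1}^n\frac{(bx_i,cx_i)_{r_i}}{(qx_i/b,qx_i/c)_{r_i}}
\Big({-}\frac{q^{3/2-n}}{bc}\Big)^{r_i}\big(x_iq^{r_i/2}\big)^{(2m+2n-1)r_i}.
\end{multline}
\end{subequations}
\end{theorem}

\subsection{A weighted Littlewood identity}

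Let $B(Y)=\prod_{y\in Y}(1+wy)(1+zy)$ and $\Psi(Y)=B(Y)\Phi(Y)$, and put
\[
G_m(Y)=\sum_{S\subseteq Y}\pi(S)^{2m}\Psi(Y^S),
\qquad\text{so that}\qquad G_m=\tau^{2m}\bar{\Psi}*\Psi.
\]
The following extension of Proposition~\ref{Prop_L} is due to Rains and
Warnaar \cite[Chapter 4]{RW21}, who derive it from virtual Koornwinder
integrals.

\begin{proposition}\label{Prop_G}
We have $G_0(Y)=(wz)_{\abs{Y}}$ and, for $m\geq 1$,
\[
G_m(Y)=\sum_{\la_1\leq 2m}h^{(m)}_{\la}P_{\la}(Y;q).
\]
\end{proposition}

\begin{proof}
The function $(1+wy)(1+zy)/(1-y^2)$ takes the finite values $1$ and $-wz$ at
$y=0$ and $y=\infty$. As in Lemma~\ref{Lem_R}, it follows that $G_0(Y)$ is
independent of $y\in Y$. Letting $y\to 0$ gives
$G_0(Y)=(1-wzq^{\abs{Y}-1})G_0(Y\setminus\{y\})$, whence the first claim.

By \eqref{Eq_two}, $\Phi=\tau^2\Phi*E$. Pointwise multiplication by $B$
respects $*$ and commutes with $\tau$, so $\Psi=\tau^2\Psi*B$. Therefore
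\begin{equation}\label{Eq_Grec}
G_m=\tau^2G_{m-1}*B=\tau^{2m}G_0*\tau^{2m-2}B*\dots*\tau^2B*B.
\end{equation}
We now use the standard evaluations (see \cite[III, (1.4), (2.8)]{Macdonald95})
\[
\sum_{\abs{S}=j}\omega(S,Y\setminus S)=\qbin{\abs{Y}}{j},\qquad
\sum_{\abs{S}=j}\pi(S)\,\omega(S,Y\setminus S)=e_j(Y),
\]
where $e_j$ is an elementary symmetric function. Put $E_u(S)=u^{\abs{S}}$. The
first evaluation gives $(E_u*E_v)(S)=H_{\abs{S}}(u,v)$. Together with the
$q$-binomial identity $\sum_j\qbin{M}{j}(u)_ju^{M-j}=1$, it also gives
$G_0*E_{wz}=E$. The second says that pointwise multiplication by
$\prod_y(1+vy)$ takes $E_u$ to $\tau E_{uv}*E_u$. Applying this to $E$ with
$v=z$ and then $v=w$, we find
\[
B=\tau^2E_{wz}*\tau(E_z*E_w)*E.
\]
For $m\geq 1$, equation \eqref{Eq_Grec} thus becomes
$G_m=\tau^{2m}f_{2m}*\dots*\tau f_1*f_0$. Here $f_0=f_{2m}=E$, and the other
$f_i$ are $E_z*E_w$ for odd $i$ and $E*E_{wz}$ for even $i$. The second claim
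follows from \eqref{Eq_P} and \eqref{Eq_multi}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_two}}

Let $a$ be the argument of $F_m$ in either identity, and let $X$ be the union
of the progressions $[a_i]$. By the proof of Lemma~\ref{Lem_Phi}, the product
in the definition of $F_m(a)$ is $1/\Psi(X)$. Take $Y=X_N$ in
Proposition~\ref{Prop_G}. As before only the subsets $S_r$ contribute, with
$r_n\geq 0$ in the case of \eqref{Eq_odd}. Each $y\in S_r$ now has letter
factor $-y^{2m}(y+w)(y+z)/(1-y^2)=O(q)$, so we may again let $N\to\infty$
termwise. This gives
\begin{equation}\label{Eq_F}
F_m(a)=\sum_r\pi(S_r)^{2m}\,\frac{B(X^{S_r})}{B(X)}\,
\frac{\Phi(X^{S_r})}{\Phi(X)}.
\end{equation}
In both cases $\pi(S_r)$ is as in \eqref{Eq_key}, and
\begin{equation}\label{Eq_B}
\frac{B(X^{S_r})}{B(X)}=\prod_{i=1}^n
\frac{(bx_i,cx_i)_{r_i}}{(qx_i/b,qx_i/c)_{r_i}}
\Big(\frac{q^{1-r_i}}{bcx_i^2}\Big)^{r_i}.
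\end{equation}
To write out the last quotient in \eqref{Eq_F}, set
\begin{gather*}
\theta_s(u):=\frac{(qu,q/u)_{\infty}}{(q^{1+s}u,q^{1-s}/u)_{\infty}}
=(-u)^sq^{\binom{s}{2}}\frac{1-uq^s}{1-u},\\
\Theta:=\prod_{1\leq i<j\leq n}
\theta_{r_i+r_j}(x_ix_j)\theta_{r_i-r_j}(x_i/x_j)
=\frac{\Delta_{\D}(xq^r)}{\Delta_{\D}(x)}
\prod_{i=1}^n\big(x_i^2q^{r_i-1}\big)^{(n-1)r_i}.
\end{gather*}
In the first case Lemma~\ref{Lem_Phi} shows that the quotient is
$D(x)/D(xq^r)=\Theta\prod_i\theta_{2r_i}(x_i^2)$. Substituting this and
\eqref{Eq_B} into \eqref{Eq_F} gives \eqref{Eq_even}.

In the second case let $s=r_n$. The unpaired progression $[1]$ turns into
\[
Z_s=\{q^{1/2-s},\dots,q^{-1/2}\}\cup\{q^{s+1/2},q^{s+3/2},\dots\}.
\]
The pair factors between $Z_s$ and a progression $[u]$ telescope to
$(qu)_{\infty}/(q^{1-s}u,q^{1+s}u)_{\infty}$. Taking $u=(x_iq^{r_i})^{\pm 1}$
for $i<n$, and applying Lemma~\ref{Lem_Phi} in rank $n-1$, we obtain
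\[
\frac{\Phi(X^{S_r})}{\Phi(X)}=\Theta\,\frac{\Phi(Z_s)}{\Phi(Z_0)}
\prod_{i=1}^{n-1}\phi_{r_i}(x_i),
\]
where
\[
\phi_j(u):=\frac{\theta_{2j}(u^2)}{\theta_j(u)}
=(-u^3)^jq^{j(3j-1)/2}\,\frac{1+uq^j}{1+u}.
\]
The set $Z_s$ arises from $Z_{s-1}$ by changing one letter $y$ from
$q^{s-1/2}$ to $q^{1/2-s}$. The factors of $\Phi$ involving this letter
multiply to the rational function
\[
\frac{1-yq^{1/2}}{(1-y^2)(1-yq^{3/2-s})(1-yq^{s+1/2})}.
\]
Hence $\Phi(Z_s)/\Phi(Z_{s-1})$ equals $-q(1+q)$ for $s=1$ and
$-q^{3s-2}(1+q^s)/(1+q^{s-1})$ for $s\geq 2$. It follows that
$\Phi(Z_s)/\Phi(Z_0)=\phi_s(1)+\phi_{-s}(1)$ for $s\geq 1$, while
$\phi_0(1)=1$. Since $x_n=1$, the expressions for $\pi(S_r)$ and $\Theta$ and
the right-hand side of \eqref{Eq_B} are even in $r_n$. We may thus sum
\eqref{Eq_F} over all of $\Z^n$, with its last quotient replaced by
$\Theta\prod_{i=1}^n\phi_{r_i}(x_i)$. This is \eqref{Eq_odd}.\qed

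\medskip

The limit $N\to\infty$ requires only that $w$ and $z$ be power series in
$q^{1/2}$, at least one of them without constant term. The proof therefore
also applies to $(w,z)=(0,q^{1/2})$ and $(w,z)=(q^{1/2},1)$. These are the
cases of \eqref{Eq_even} identified in \cite[Theorems 5.3 and 5.4]{BW15} with
the characters of $V(m\La_n)$ for $\A_{2n}^{(2)}$ and of $V(2m\La_0)$ for
$\D_{n+1}^{(2)}$.

\end{document}
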